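\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\bE{\mathbf E}
\def\bs{\mathbf s}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\cB{\mathcal B}
\def\eps{\varepsilon}
\def\ind{\mathbf 1}
\DeclareMathOperator{\dg}{dg}

\begin{document}
\title{Scaling limit of the hedging prices of American and game options\\ under small transaction costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the super-replication of American and game options with Lipschitz path-dependent payoffs in an $n$-step multinomial market with proportional transaction costs of order $n^{-1/2}$. The number of assets and the cost coefficients are arbitrary, and the tree may be incomplete. We prove that the seller's and the buyer's prices converge to values of Dynkin games under volatility uncertainty. This extends Kusuoka's limit theorem to options with early exercise and cancellation. Up to logarithmic factors, the error is at most $n^{-1/5}$ in general, and at most $n^{-1/4}$ for one asset or a nondegenerate volatility set. Finally, we show with the American put that the exponent $1/4$ is optimal for one asset.
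\end{abstract}

\noindent{\bf Key words:} game options, American options, transaction costs, Dynkin games, volatility uncertainty, penalization, rate of convergence.

\medskip
\noindent{\bf MSC 2020 classifications:} 91G20, 60G40, 60F05, 91G60.

\section{Introduction}

In this paper, we consider a market with $d$ risky assets, $n$ trading dates and proportional transaction costs of order $n^{-1/2}$. In this market we hedge a game option in the sense of Kifer \cite{K00}: the buyer receives $f$ if he exercises first, and $g\ge f$ if the seller cancels first. We show that the seller's price converges to
\begin{equation}\label{intro}
V=\inf_{\sigma}\ \sup_{(Y,\tau)}\ \E\big[f(\tau,Y)\ind_{\tau\le\sigma}+g(\sigma,Y)\ind_{\sigma<\tau}\big].
\end{equation}
Here $\sigma$ and $\tau$ are stopping times, and $Y$ is the logarithm of a continuous martingale, with $d\langle Y\rangle_t/dt$ in a convex set $\Gamma$ determined by the tree and the costs.

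With a fixed cost rate, super-replication in continuous time is prohibitively expensive. This was proved by Soner, Shreve and Cvitani\'c \cite{SSC} for the call and by Dolinsky \cite{D13} for game options. The scaling $n^{-1/2}$ comes from the work of Leland \cite{Le} and of Boyle and Vorst \cite{BV}. Kusuoka \cite{Ku} proved that, under this scaling, binomial prices of European claims converge to a supremum over an interval of volatilities. His theorem was extended to convex costs in \cite{DS} and \cite{BDG}, and to fixed costs in \cite{BD}. Bank, Dolinsky and Perkki\"o \cite{BDP} treated several assets, for complete trees and under an additional assumption on the cost coefficients. All these results concern European claims, and their proofs use weak convergence.

For a fixed number of steps, prices of American options under transaction costs were characterized in \cite{CJ}, \cite{BT} and \cite{RZ}, and prices of game options in \cite{K13}. Stopping problems and games such as \eqref{intro} are studied in \cite{NZ} and \cite{BY}. Without friction, Kifer \cite{K06} obtained the error bound $n^{-1/4}(\log n)^{3/4}$ for path-dependent game options in the binomial model. Dolinsky \cite{D14} conjectured a limit of the form \eqref{intro} for frictionless markets with model uncertainty, and observed that games are harder than American options. Dolinsky and Gottesman \cite{DG} later analysed a frictionless tree scheme for one-dimensional games of this type. To our knowledge, Kusuoka's limit has remained open for American and game options, and no error bound for general path-dependent payoffs has been published, even in the European case.

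Our aim is to settle both questions. There are two difficulties. First, a cancellation time may depend on microscopic features of the path, which weak convergence does not see. Second, the effective volatility is produced by a fast variable, the position of the shadow price inside the bid--ask spread. We proceed as follows:
\begin{itemize}
\item we introduce a doubly reflected backward scheme in which the fast variable may be reset at any time against a small penalty;
\item we average the solutions of such schemes over random perturbations of the observed prices and of the observation dates.
\end{itemize}
The result is Theorem \ref{main}. It also gives a rate for European claims, with no completeness assumption and no restriction on the costs. The exponent $1/4$ is optimal for one asset. We do not know whether the general exponent $1/5$ is optimal.

Several ingredients are borrowed. The link between double reflection and Dynkin games is classical, see \cite{CK}. Averaging supersolutions of a convex problem is Krylov's method \cite{Kr}, and Barles and Jakobsen \cite{BJ} combined it with small switching costs. Correctors are used as in Evans' perturbed test function method \cite{Ev}. Our dyadic perturbation has the structure of the binary tree mechanism of \cite{DNPR}.

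The paper is organized as follows. Section 2 describes the market and the limit game. Section 3 introduces the two auxiliary schemes and their regularization. Section 4 proves convergence by splitting the error into four terms. Section 5 contains applications and examples. The Appendix gives the dual formula and the technical results on the fast variable.

\section{Notations and assumptions}

\subsection{Notation}

The maturity is $1$, prices are discounted, and $h:=n^{-1/2}$. We fix a finite set $\Xi\subset\R^d$ whose convex hull contains $0$ in its interior, and a compact convex set $K\subset\R^d$ containing $0$. We use the following notation.
\begin{itemize}
\item Products, quotients, $\exp$ and $\log$ of vectors are taken componentwise. The scalar product is $x\cdot y$.
\item For matrices, $|H|$ is the Frobenius norm, $H:A=\mathrm{tr}(H^\top A)$, $H[z]=z\cdot Hz$, and $\dg A$ is the vector of diagonal entries of $A$. For a function $\varphi$ on $\R^d$, we set $\cH\varphi:=(\partial_{ij}\varphi-\ind_{i=j}\partial_i\varphi)_{i,j}$.
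\item $\Omega$ is the set of continuous paths $\omega:[0,1]\to\R^d$ with $\omega_0=0$, with the uniform norm $\|\cdot\|$.
\item For a path $\omega$ and a sequence $y$,
\[
[\omega]:=\sup_{t,t'}\frac{|\omega_t-\omega_{t'}|}{(|t-t'|+1/n)^{1/2}},\qquad
[y]_k:=\max_{i<i'\le k}\frac{|y_i-y_{i'}|}{h\sqrt{i'-i}},\qquad [y]_0:=0 .
\]
\item $C$ denotes constants depending only on $\Xi$ and $K$, and $n$ is always larger than such a constant. The notations $a\lesssim b$ and $a=O(b)$ {\em allow logarithmic factors}: they mean $|a|\le C(\log n)^Cb$.
\end{itemize}

\subsection{The discrete market}

The prices are $S_0=(1,\dots,1)$ and $S_k=S_{k-1}(1+h\xi_k)$, where every sequence $\xi_1,\dots,\xi_n\in\Xi$ is possible. We denote by $\omega^n\in\Omega$ the linear interpolation of the points $(k/n,\log S_k)$. The bid--ask set at time $k$ is
\[
\cB_k:=\{S_k(1+hx):x\in K\}.
\]
The usual proportional costs correspond to a product of intervals $K$.

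We identify a portfolio of cash and shares with the affine function $P$ which gives its value at each price vector. A {\em strategy} is a sequence $(P_k)$ such that $P_0$ is a constant (the initial capital), $P_{k+1}$ depends only on $\xi_1,\dots,\xi_k$, and $P_{k+1}\le P_k$ on $\cB_k$. The last inequality is the self-financing condition. The liquidation value at time $k$ is $\min_{\cB_k}P_k$.

\begin{assumption}\label{hyp}
The payoffs $f,g:[0,1]\times\Omega\to\R$ satisfy $f\le g$ and $f(1,\cdot)=g(1,\cdot)$. Moreover,
\begin{equation}\label{lip}
|f(t,\omega)-f(t',\omega')|\le\Lambda\big(|t-t'|^{1/2}+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge t'}\|\big),
\end{equation}
and the same inequality holds for $g$.
\end{assumption}

Payoffs which are Lipschitz in the price, such as calls, are treated in Corollary \ref{growth}. We write
\[
I(t,t';\omega):=f(t',\omega)\ind_{t'\le t}+g(t,\omega)\ind_{t<t'}
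\]
for the payment when the cancellation time is $t$ and the exercise time is $t'$.

\begin{definition}
The seller's price $V_n=V_n(f,g)$ is the infimum of $P_0$ over all strategies and all stopping times $\sigma\le n$ of $(\xi_k)$ such that $P_{\sigma\wedge k}\ge I(\sigma/n,k/n;\omega^n)$ on $\cB_{\sigma\wedge k}$, for all $k\le n$ and all paths.
\end{definition}

Equivalently, the liquidation value must dominate $f$ before $\sigma$ and $g$ at $\sigma$. A buyer who exercises at $\tau$ must cover $-g$ before $\tau$ and $-f$ at $\tau$. The buyer's price is therefore $-V_n(-g,-f)$, and it suffices to study the seller.

We now describe the fast variable. For $x,x'\in K$ and $\xi\in\Xi$, set
\begin{equation}\label{R}
\Delta:=\xi+x'-x,\qquad R:=\frac{(1+h\xi)(1+hx')}{1+hx}-1=h\,\frac{\Delta+h\xi x'}{1+hx}.
\end{equation}
Then $|\Delta|\le C$ and $|R-h\Delta|\le Ch^2$. For $\iota\in\{0,h\}$, let $\cK_\iota(x)$ be the set of finitely supported laws $\kappa$ of $(\xi,x')$ such that $\E_\kappa[\Delta+\iota\xi x']=0$. Thus $\kappa\in\cK_h(x)$ means that $\E_\kappa R=0$. For a function $\chi$ on $K$, we write $\nabla\chi:=\chi(x')-\chi(x)$.

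A {\em price system} is a finite filtered probability space with an adapted process $(\xi_k,X_k)$ in $\Xi\times K$ such that $M_k:=S_k(1+hX_k)$ is a martingale. In other words, the conditional law of $(\xi_{k+1},X_{k+1})$ belongs to $\cK_h(X_k)$. The next lemma is a form of the dual representations of \cite{CJ,BT,RZ,K13}. It is proved in Appendix A.

\begin{lemma}\label{dual}
For a given $\sigma$, the least hedging capital is $\sup\E\, I(\sigma/n,\tau/n;\omega^n)$. The supremum is over all price systems and all stopping times $\tau\le n$ of their filtrations.
\end{lemma}

\subsection{The limit game}

\begin{definition}
A finitely supported law $\mu$ of $(x,\xi,x')\in K\times\Xi\times K$ is {\em stationary} if $x$ and $x'$ have the same law and $\E_\mu[\Delta\,|\,x]=0$. The {\em volatility set} $\Gamma$ is the closure of the set of matrices $\E_\mu[\Delta\Delta^\top]$, where $\mu$ is stationary.
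\end{definition}

Mixtures of stationary laws are stationary, and one can take $x=x'=0$. Hence $\Gamma$ is a nonempty compact convex set of positive semidefinite matrices, and $\Gamma\neq\{0\}$.

A {\em model} is a filtered probability space with a process $Y_t=L_t-\frac12\int_0^t\dg A_s\,ds$ and a stopping time $\tau\le1$. Here $L$ is a continuous martingale with $L_0=0$ and $d\langle L\rangle_t=A_t\,dt$, and $A$ is progressively measurable with values in $\Gamma$. By It\^o's formula, the drift of $\varphi(Y_t)$ is $\frac12A_t:\cH\varphi(Y_t)$. With $\sigma\le1$ ranging over the stopping times of the canonical filtration of $\Omega$, we define
\[
\overline V:=\inf_\sigma\sup_{(Y,\tau)}\E\, I(\sigma(Y),\tau;Y),\qquad
\underline V:=\sup_{(Y,\tau)}\inf_\sigma\E\, I(\sigma(Y),\tau;Y).
\]
Clearly $\underline V\le\overline V$.

We shall often use the bounds
\begin{equation}\label{mod}
\E\big([y]_{k}^2\big)\lesssim1\quad(k\le Cn),\qquad \E\big([\omega^n]^2\big)\lesssim1,\qquad \E\big([Y]^2\big)\lesssim1 .
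\end{equation}
The first one holds when each increment of $y$ is the sum of a drift bounded by $Ch^2$ and of a martingale increment which is either bounded by $Ch$ or conditionally Gaussian with variance at most $Ch^2$. The other two hold uniformly over price systems and over models. All three follow from the exponential inequalities for martingales and a union bound over the grid.

\section{Discrete schemes}

In Sections 3 and 4, we rescale the payoffs and subtract a constant, so that $\Lambda=1$ and $f(1,0)=0$. Then $|f|,|g|\le1+\|\omega\|$. We fix $\eps\in[n^{-1/4},n^{-1/5}]$ and set
\[
\ell:=\lceil n\eps^2\rceil,\qquad m:=\lceil n/\ell\rceil,\qquad q:=\lceil\log_2n\rceil+5 .
\]
The constants of this section do not depend on $\eps$. We constantly use $h\le\eps^2$ and $1/\ell\le\eps^2$.

\subsection{Observation dates and states}

We observe the path at $m$ dates $\theta_i$, with errors $e_i\in\R^d$. The pair $(\theta,e)$ is {\em admissible} if the $\theta_i$ are integers and
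\[
i\ell\le\theta_i\le i\ell+\ell/2,\qquad |e_i|\le3q\sqrt d\,\eps,\qquad 1\le i\le m .
\]
A {\em state} is a pair $s=(r,p)$, where $0\le r_1\le\dots\le r_m$ are integer countdowns and $p\in(\R^d)^m$ is a vector of positions. We denote by $J(s)$ the number of countdowns equal to zero. For $z\in\R^d$, we define two operations:
\begin{itemize}
\item $s+z$ is obtained by adding $z$ to every $p_i$ with $i>J(s)$;
\item $s\oplus z$ is obtained from $s+z$ by decreasing every positive countdown by one.
\end{itemize}
To a sequence $y$ we associate the states
\[
s_k(y;\theta,e):=\big((\theta_i-k)^+,\ y_{\theta_i\wedge k}+e_i\big)_{1\le i\le m}.
\]
They satisfy $s_{k+1}=s_k\oplus(y_{k+1}-y_k)$.

Let $\omega^p\in\Omega$ be the linear interpolation of $(0,0)$ and the points $(i\ell/n,p_i)$, restricted to $[0,1]$. We set $f(s):=f((J(s)\ell/n)\wedge1,\omega^p)$ and define $g(s)$ in the same way. These obstacles are $1$-Lipschitz in $p$ for the norm $\max_i|p_i|$. They do not depend on the positions $p_i$ with $i>J(s)$, and they coincide when $J(s)=m$.

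\begin{lemma}\label{pay}
Let $y_0=0$, and let $(\theta,e)$ and $(\theta',e')$ be admissible. For all $k$,
\begin{equation}\label{pay1}
f(s_k(y;\theta,e))-f(s_k(y;\theta',e'))=O\big(\eps(1+[y]_k)\big).
\end{equation}
For $k\le n$, $t\in[0,1]$ and $\omega\in\Omega$,
\begin{equation}\label{pay2}
|f(s_k(y;\theta,e))-f(t,\omega)|\lesssim(1+[\omega])\big(\eps+|t-k/n|^{1/2}\big)+\max_{i\le k}|y_i-\omega_{i/n}| .
\end{equation}
The same estimates hold for $g$.
\end{lemma}

\begin{proof}
In \eqref{pay1}, the two values of $J$ differ by at most one. Corresponding positions, and also consecutive positions, differ by $O(\eps(1+[y]_k))$. In \eqref{pay2}, we have $0\le k-J\ell\le2\ell$. For $i\le J$, we also have $|p_i-\omega_{i\ell/n}|\lesssim\eps(1+[\omega])+|y_{\theta_i}-\omega_{\theta_i/n}|$, and $\omega$ varies by $O(\eps[\omega])$ between two interpolation nodes. Both estimates now follow from \eqref{lip}.
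\end{proof}

\subsection{Two doubly reflected schemes}

Both schemes are equal to $f(s)$ when $J(s)=m$, and are otherwise defined by induction on $r_m$.

\subsubsection{Gaussian scheme}
Let $\mathcal N$ be a standard Gaussian vector. For $A\in\Gamma$ and a $d\times d$ matrix $b$ with $|b|\le1$, set $\varsigma:=A^{1/2}+\eps b$ and $z_{A,b}:=h\varsigma\mathcal N-\frac12h^2\dg(\varsigma\varsigma^\top)$. We define
\begin{equation}\label{u}
u(s)=g(s)\wedge\Big(f(s)\vee\sup_{A,b}\E\, u(s\oplus z_{A,b})\Big).
\end{equation}

\subsubsection{Penalized scheme}
Let $\lambda:=h^2/\eps$. For $x\in K$, we define
\begin{equation}\label{v}
v(s,x)=g(s)\wedge\Big(f(s)\vee\sup_{\tilde x,\kappa,\zeta}\Big\{\E_\kappa\, v\big(s\oplus(\log(1+R)+\eps h\zeta),x'\big)-\lambda\ind_{\tilde x\ne x}\Big\}\Big).
\end{equation}
Here $\tilde x\in K$, $\kappa\in\cK_h(\tilde x)$, and $R$ is computed from $(\tilde x,\xi,x')$. The vector $\zeta$ is a function of $(\xi,x')$ with $|\zeta|\le1$ and $\E_\kappa\zeta=0$.

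The perturbations $\eps b$ and $\eps h\zeta$ cost only $O(\eps)$, but they provide a margin which will absorb the third-order Taylor terms. By induction, $u$ and $v$ lie between $f$ and $g$ and are $1$-Lipschitz in $p$. Since the fast variable can be reset at the cost $\lambda$,
\begin{equation}\label{osc}
|v(s,x)-v(s,\tilde x)|\le\lambda\qquad\text{for all }x,\tilde x\in K.
\end{equation}

\subsubsection{Cancellation rules}
Let $w$ denote either $u$ or $v$, where $u$ is regarded as constant in $x$. For a sequence with $y_0=0$, let $\sigma_w(y)$ be the first $k<n$ such that
\begin{equation}\label{gap}
\inf\big\{g(s)-w(s,x):\ s=s_k(y;\theta,e),\ (\theta,e)\text{ admissible},\ x\in K\big\}=0,
\end{equation}
and let $\sigma_w(y)=n$ if there is none. The infimum is a Lipschitz function of $y_0,\dots,y_k$, so $\sigma_w$ is a stopping time.

\begin{lemma}\label{cancel}
Let $(\theta,e)$ be admissible, $x\in K$ and $s=s_k(y;\theta,e)$.
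\begin{enumerate}
\item[(i)] If $k<\sigma_w(y)$, then $w(s,x)$ dominates the supremum in \eqref{u} or \eqref{v}, respectively.
\item[(ii)] If $k=\sigma_w(y)$, then $w(s,x)\ge g(s)-O(\eps(1+[y]_k))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (i) holds because $w(s,x)<g(s)$. For $k=n$, point (ii) follows from $w\ge f$ and from \eqref{pay2}, applied with $t=1$ and the interpolation of $y$. For $k<n$, by \eqref{pay1}, \eqref{osc} and \eqref{gap}, it suffices to prove that
\begin{equation}\label{stab}
|w(s_k(y;\theta,e),x)-w(s_k(y;\theta',e'),x)|\lesssim\eps(1+[y]_k).
\end{equation}
Set $n':=(m+1)\ell\le2n$ and $\Psi_{n'}:=1+[y]_{n'}$. Going backwards, let $\Psi_k(y_0,\dots,y_k)$ be the supremum of $\E\Psi_{k+1}$ over all the laws of the increment $y_{k+1}-y_k$ which appear in the scheme. Since $[y]_k$ is nondecreasing, $\Psi_k\ge1+[y]_k$. At time $n'$ both states have $J=m$. Hence \eqref{pay1} and backward induction bound the left-hand side of \eqref{stab} by $O(\eps)\Psi_k$, with the constant of \eqref{pay1}. Finally, $[y]_{n'}$ is at most $[y]_k$ plus the seminorm of $(y_k,\dots,y_{n'})$. So \eqref{mod} gives $\Psi_k\lesssim1+[y]_k$.
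\end{proof}

\subsection{Regularization}

We now choose $(\theta,e)$ at random. For integers $a\ge0$ and $0\le b<q$, consider the {\em block} $\{1\le i\le m:\ a2^b\le m-i<(a+1)2^b\}$. Blocks are labelled by $(a,b)$. Each index belongs to $q$ blocks, and each tail $\{j+1,\dots,m\}$ is a disjoint union of at most $q$ blocks.

Let $\rho(t):=c_q((1-t^2)^+)^q$ be a probability density on $\R$. To each block we attach an integer, uniform on $\{0,\dots,\lfloor\ell/2q\rfloor\}$, and a vector whose $d$ coordinates have the density $\eps^{-1}\rho(\cdot/\eps)$. All these variables are independent. We let $\theta_i-i\ell$ be the sum of the integers, and $e_i$ the sum of the vectors, over the blocks containing $i$. Then $(\theta,e)$ is admissible and $|e_i|\le q\sqrt d\,\eps$.

We write $\bE$ for the expectation over $(\theta,e)$, and $\bE_\theta$ for the expectation over $\theta$ only. For a given sequence $y$, we set
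\[
\bs_k:=s_k(y;\theta,e),\qquad \bar w((r,p),x):=\bE\, w((r,p+e),x).
\]
The quantity $\bE\,\bar w(\bs_k,x)$ thus involves two independent copies of $e$.

\begin{lemma}\label{smooth}
\begin{enumerate}
\item[(i)] Let $F$ be a bounded Borel function on $(\R^d)^m$, and let $\psi(z):=\bE F((e_i+z\ind_{i>j})_i)$. Then
\[
|D^i\psi|\lesssim\eps^{-i}\sup|F|\quad(i\le4),\qquad |D\psi(0)|\lesssim\eps^{-1}\big(\bE|F(e)|+n^{-1}\sup|F|\big).
\]
\item[(ii)] For $1\le i\le4$, the derivatives of order $i$ of $z\mapsto\bar w(s+z,x)$ and of $z\mapsto\bar w(s\oplus z,x)$ are $O(\eps^{1-i})$.
\item[(iii)] The variable $J(\bs_k)$ takes at most two values. The probability that some countdown of $\bs_k$ equals $1$ is $O(1/\ell)$. For every bounded function $F$ of the state and all $j$, $e$, $z$,
\[
\bE_\theta\big[\ind_{J(\bs_k)=j}\big(F(\bs_k\oplus z)-F(\bs_k+z)\big)\big]=O(\sup|F|/\ell).
\]
\end{enumerate}
\end{lemma}

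\begin{proof}
(i) Adding $z$ to a tail amounts to translating the vectors of at most $q$ blocks, so we can differentiate their densities. We have $c_q\le C\sqrt q$ and $|\rho^{(i)}|\le Cq^{i+1/2}$, which gives the first bound. According to whether $1-t^2$ is larger or smaller than $1/4$, we get $|\rho'|\le8q\rho+Cq^{3/2}4^{-q}\ind_{[-1,1]}$. This gives the second bound.

(ii) Near a given $z$, only the values of $w$ on a set of diameter $O(\eps)$ are involved. After subtracting a constant these values are $O(\eps)$, and (i) applies.

(iii) The first two claims follow from $\theta_i\in[i\ell,i\ell+\ell/2]$ and from the fact that the atoms of $\theta_i$ have mass at most $2q/\ell$. For the last claim we may assume $j<m$, and we set $\theta_0:=0$. Let $\theta'_i:=\theta_i-\ind_{i>j}$. This shifts the integers of at most $q$ blocks by one, so the laws of $\theta$ and $\theta'$ are within $2q^2/\ell$ in total variation. The event $\{\theta_j\le k<\theta_{j+1}\}$ is the union of $\{\theta_{j+1}=k+1\}$ and $\{\theta'_j\le k<\theta'_{j+1}\}$. On the latter, $s_k(y;\theta,e)\oplus z=s_k(y;\theta',e)+z$. The claim follows.
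\end{proof}

Let $\varphi$ satisfy the bounds of (ii). Since $h^3/\eps$ and $h^4/\eps^3$ are at most $h^2\eps$, Taylor's formula and \eqref{R} give
\begin{equation}\label{taylor}
\varphi(\log(1+R))=\varphi(0)+D\varphi(0)\cdot R+\frac{h^2}2\cH\varphi(0)[\Delta]+\frac{h^3}6\partial_\Delta\cH\varphi(0)[\Delta]+O(h^2\eps),
\end{equation}
where $\partial_\Delta$ is the derivative in the direction $\Delta$.

\section{Convergence result}

We say that the market is {\em regular} if $d=1$ or if all the matrices in $\Gamma$ are invertible.

\begin{theorem}\label{main}
Suppose that Assumption \ref{hyp} holds. Then $\overline V=\underline V=:V(f,g)$. Moreover, there is a constant $C$, depending only on $\Xi$ and $K$, such that for $n\ge C$
\[
|V_n(f,g)-V(f,g)|\le C\Lambda\,(\log n)^C\,n^{-\alpha},
\]
where $\alpha=1/5$ in general and $\alpha=1/4$ if the market is regular. The buyer's price converges to $-V(-g,-f)$ with the same bound.
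\end{theorem}

We first fix the parameters. Let $\delta:=(h/\eps)(\log n)^{p_0}$. We choose the constant $p_0$ so large that Lemma \ref{smooth}(i) gives
\begin{equation}\label{delta}
|D\psi(0)\cdot z|\le\delta\big(\bE|F(e)|+n^{-1}\sup|F|\big)\qquad\text{for }z=R\text{ and }z=h\Delta .
\end{equation}
In the regular case we take $\eps=n^{-1/4}(\log n)^{(p_0+1)/2}$. Otherwise we take $\eps=n^{-1/5}$. Then
\begin{equation}\label{param}
\delta/\eps\to0\ \text{ in both cases},\qquad \delta^2\lesssim\eps^3\ \text{ if the market is not regular}.
\end{equation}

Let $u_*$ and $v_*$ be the suprema of $u(s_0(0;\theta,e))$ and of $v(s_0(0;\theta,e),0)$ over admissible pairs. We split the error into four terms by proving that
\[
\overline V\le v_*+O(\eps),\qquad v_*\le V_n+O(\eps),\qquad V_n\le u_*+O(\eps),\qquad u_*\le\underline V+O(\eps).
\]
These are Propositions \ref{P4}, \ref{P2}, \ref{P3} and \ref{P1}, respectively. Since $\underline V\le\overline V$, they imply Theorem \ref{main}. The remainder of this section contains their proofs.

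\subsection{Error of the Gaussian scheme}

\begin{proposition}\label{P1}
We have $u_*\le\underline V+O(\eps)$.
\end{proposition}

\begin{proof}
Fix an admissible pair. The expectation in \eqref{u} is continuous in $(s,A,b)$. We can therefore choose Borel feedbacks $(A_k,b_k)$, functions of $s_k=s_k(y;\theta,e)$, which attain the supremum within $n^{-2}$. Given a Brownian motion $W$, define $y_0=Y_0=0$ and
\begin{align*}
y_{k+1}-y_k&=\varsigma_k(W_{(k+1)/n}-W_{k/n})-\tfrac12h^2\dg(\varsigma_k\varsigma_k^\top),\\
dY_t&=A_k^{1/2}dW_t-\tfrac12\dg A_k\,dt\qquad\text{for }k\le nt<k+1 .
\end{align*}
Doob's inequality gives $\E\max_{k\le n}|y_k-Y_{k/n}|\le C\eps$.

Let $\tau$ be the first $k$ such that $u(s_k)=f(s_k)$, capped at $n$. Before $\tau$, the value $u(s_k)$ is at most the supremum in \eqref{u}. Hence $u(s_k)+kn^{-2}$, stopped at $\tau$, is a submartingale. Let $\sigma=\sigma(Y)$ be any cancellation time and set $\hat\sigma:=\lceil n\sigma\rceil$. Then
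\[
u(s_0)\le\E\, u(s_{\tau\wedge\hat\sigma})+1/n .
\]
If $\sigma<\tau/n$, we use $u(s_{\hat\sigma})\le g(s_{\hat\sigma})$. If $\tau/n\le\sigma$ and $\tau<n$, we use $u(s_\tau)=f(s_\tau)$. If $\tau/n=\sigma=1$, we use $u\le g$ and $g(1,\cdot)=f(1,\cdot)$. By \eqref{pay2} and \eqref{mod}, we obtain $u(s_0)\le\E\, I(\sigma,\tau/n;Y)+O(\eps)$. The model $(Y,\tau/n)$ does not depend on $\sigma$, which gives the result.
\end{proof}

\subsection{Error due to the penalization}

A price system cannot reset its fast variable. By Lemma \ref{kernels}(ii), however, it can steer this variable to any point in a fixed number $N$ of steps. The error caused by $Q$ such operations is of order $h\sqrt Q$, whereas the penalty is $\lambda Q$.

\begin{proposition}\label{P2}
We have $v_*\le V_n+O(\eps)$.
\end{proposition}

\begin{proof}
Fix an admissible pair, and a stopping time $\sigma$ which attains $V_n$. We construct together a trajectory $(y_k,x_k)$ of the penalized scheme and a price system with horizon $(N+1)n$. We start from $y_0=x_0=X_0=0$ and write $s_k=s_k(y;\theta,e)$. Let $Q_k$ be the number of resets in the first $k$ steps. Time $k$ of the scheme corresponds to time $T_k:=k+NQ_k$ of the price system, and $X_{T_k}=x_k$.

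Let $k^*$ be the first $k$ such that $v(s_k,x_k)=f(s_k)$ or $T_k\ge\sigma$. For $k<k^*$, choose $(\tilde x,\kappa,\zeta)$ which attains the supremum in \eqref{v} within $n^{-2}$. If $\tilde x\ne x_k$, the price system first makes $N$ steering steps from $x_k$ to $\tilde x$. In either case it then makes one step with the law $\kappa$. From this last step we set $x_{k+1}=x'$ and $y_{k+1}=y_k+\log(1+R)+\eps h\zeta$. After $T_{k^*}$, the price system is continued in an arbitrary way. With $Q:=Q_{k^*}$, optional stopping gives
\begin{equation}\label{sub}
v(s_0,0)\le\E\, v(s_{k^*},x_{k^*})-\lambda\E Q+1/n .
\end{equation}

For $k\le k^*$, the difference $y_k-\log M_{T_k}$ is the sum of the terms $\eps h\zeta$, minus the sum of $\log(1+R)$ over the steering steps. The first sum is a martingale with variance at most $\eps^2$. The second is a martingale with variance at most $Ch^2\E Q$, plus a remainder bounded by $Ch^2Q\le Ch\sqrt Q$. Moreover,
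\[
|\log M_{T_k}-\log S_k|\le Ch+h\sqrt{NQ}\,[\log M]_{(N+1)n}.
\]
By the inequalities of Doob and Cauchy--Schwarz, and by \eqref{mod},
\[
\E\max_{k\le k^*}|y_k-\omega^n_{k/n}|\lesssim\eps+h\sqrt{\E Q}.
\]

Define the exercise time by $\tau=T_{k^*}$ if $T_{k^*}<\sigma$, and $\tau=n$ otherwise. In the first case, the payment is $f(\tau/n,\omega^n)$, we have $v(s_{k^*},x_{k^*})=f(s_{k^*})$, and $\tau-k^*=NQ$. In the second case, the payment is $g(\sigma/n,\omega^n)$, we have $v\le g$, and $0\le\sigma-k^*\le NQ$. Hence \eqref{pay2}, \eqref{sub} and Lemma \ref{dual} yield
\[
v(s_0,0)\le V_n+O\big(\eps+h\sqrt{\E Q}\big)-h^2\,\E Q/\eps .
\]
Maximizing the right-hand side over $\E Q\ge0$ gives $V_n+O(\eps)$.
\end{proof}

\subsection{Upper bound on the hedging price}

For a symmetric matrix $H$, we set
\[
G_\eps(H):=\max_{A\in\Gamma}\big(\tfrac12H:A+\eps|HA^{1/2}|\big).
\]
The following lemma is proved in Appendix B.

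\begin{lemma}\label{corr}
There is a constant $C_1$ with the following property. Let $B\ge1$, $\eps\in(0,1)$ and $0<\delta\le\eps/C_1$. For each symmetric $H$ with $|H|\le B$, there is a function $\chi_H:K\to[0,C_1B]$ such that, for all $x\in K$ and $\kappa\in\cK_0(x)$,
\begin{equation}\label{corrineq}
\E_\kappa\big[\tfrac12H[\Delta]+\nabla\chi_H+\delta|H\Delta|+\delta|\nabla\chi_H|\big]\le G_\eps(H)+C_1B\big(\eps^2+\delta^2/\eps\big).
\end{equation}
In the regular case the term $\delta^2/\eps$ can be omitted. The map $H\mapsto\chi_H$ can be chosen Borel, with finitely many values.
\end{lemma}

\begin{proposition}\label{P3}
We have $V_n\le u_*+O(\eps)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{dual} with $\sigma=\sigma_u(\log S)$. Fix a price system and a stopping time $\tau$, and let $\bs_k=s_k(\log M;\theta,e)$. Since $|\log M-\log S|\le Ch$, every state which enters the average $\bar u(\bs_k)$ has the form $s_k(\log S;\theta,e')$ with $(\theta,e')$ admissible.

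Set $H(s):=\cH[\bar u(s\oplus\cdot)](0)$. By Lemma \ref{smooth}(ii), $|H(s)|\le B$ for all states, with $B=O(1/\eps)$. For $k<\sigma$, Lemma \ref{cancel}(i) gives $\bar u(\bs_k)\ge\E\,\bar u(\bs_k\oplus z_{A,b})$ for all $(A,b)$, where the expectation is over $\mathcal N$ only. The mixed moments of order three and four of $z_{A,b}$ are $O(h^4)$. The right-hand side is therefore
\[
\bar u(\bs_k\oplus0)+\tfrac12h^2H(\bs_k):\varsigma\varsigma^\top+O(h^2\eps).
\]
Now $\frac12H:\varsigma\varsigma^\top=\frac12H:A+\eps(HA^{1/2}):b+O(\eps)$. Optimizing over $(A,b)$, we get
\begin{equation}\label{superu}
\bar u(\bs_k)-\bar u(\bs_k\oplus0)\ge h^2G_\eps(H(\bs_k))-O(h^2\eps).
\end{equation}

We introduce the corrected process
\[
Z_k:=\bE\big[\bar u(\bs_k)+h^2\chi_{H(\bs_k)}(X_k)\big].
\]
Let $k<\sigma$, and write $x=X_k$, $x'=X_{k+1}$, $z=\log(1+R)$ and $H=H(\bs_k)$. Then $\bs_{k+1}=\bs_k\oplus z$.

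We expand $\bE\,\bar u(\bs_k\oplus z)$ by \eqref{taylor}. The third-order term is $h^3/6$ times the derivative of $z'\mapsto\bE H(\bs_k+z')[\Delta]$ at $0$, in the direction $\Delta$. By \eqref{delta}, applied for fixed $\theta$, it is at most $h^2\delta\,\bE|H\Delta|+O(h^2\eps)$.

For the corrector, set $\psi(z,x):=\bE\chi_{H(\bs_k+z)}(x)$. Points (iii) and (i) of Lemma \ref{smooth}, followed by \eqref{delta}, give
\begin{align*}
\bE\chi_{H(\bs_k\oplus z)}(x')&=\psi(z,x')+O(\eps)=\psi(0,x')+D\psi(0,x')\cdot R+O(\eps)\\
&\le\psi(0,x')+D\psi(0,x)\cdot R+\delta\,\bE|\nabla\chi_H|+O(\eps).
\end{align*}
Combining these expansions with \eqref{superu}, we obtain
\[
Z_{k+1}-Z_k\le\phi_k\cdot R+h^2\,\bE\big[\tfrac12H[\Delta]+\nabla\chi_H+\delta|H\Delta|+\delta|\nabla\chi_H|-G_\eps(H)\big]+O(h^2\eps),
\]
where the vector $\phi_k$ is known at time $k$.

We take the conditional expectation at time $k$. The term $\phi_k\cdot R$ disappears. The bracket is $O(1/\eps)$. By Lemma \ref{kernels}(i), we can thus replace the conditional law by an element of $\cK_0(x)$, at the cost $O(h^3/\eps)$. Lemma \ref{corr} and \eqref{param} then show that the drift of $Z$ is at most $O(h^2\eps)$. Hence
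\[
\E Z_{\sigma\wedge\tau}\le\E Z_0+O(\eps)\le u_*+O(\eps).
\]
Finally, $u\ge f$, Lemma \ref{cancel}(ii) and \eqref{pay2} give $Z_{\sigma\wedge\tau}\ge I(\sigma/n,\tau/n;\omega^n)-O(\eps(1+[\omega^n]))$. We conclude by \eqref{mod}.
\end{proof}

\subsection{Upper bound on the value of the limit game}

\subsubsection{Intermediate result}

We show that the regularized penalized scheme is an approximate supersolution for the limit game. For a sequence $y$ with $y_0=0$, set
\[
\Phi^0_k(z):=\bE\,\bar v(\bs_k+z,0),\qquad \Phi^1_k(z):=\bE\,\bar v(\bs_k\oplus z,0).
\]

\begin{lemma}\label{local}
Let $k<\sigma_v(y)$ and $|z|\le\eps$. Then, for all $A\in\Gamma$ and $i\in\{0,1\}$,
\[
n\big(\Phi^1_k(z)-\Phi^0_k(z)\big)+\tfrac12A:\cH\Phi_k^i(z)\le O(\eps).
\]
\end{lemma}

\begin{proof}
We write the proof for $z=0$. In general one replaces $\bs_k$ by $\bs_k+z$; the states which enter $\bar v(\bs_k+z,x)$ still correspond to admissible pairs. For a state $s$, define
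\begin{gather*}
\varphi_s:=\bar v(s\oplus\cdot\,,0),\qquad H(s):=\cH\varphi_s(0),\qquad a(s):=n\big(\bar v(s,0)-\bar v(s\oplus0,0)\big),\\
\chi^0(s,x):=n\big(\bar v(s,x)-\bar v(s,0)\big),\qquad \chi(s,x):=\chi^0(s\oplus0,x).
\end{gather*}
Derivatives of a function $F$ of the state are those of $z\mapsto F(s+z)$ at $0$. By \eqref{osc}, $|\chi^0|\le1/\eps$. By Lemma \ref{smooth}(i), $|D^i\chi|\lesssim\eps^{-1-i}$.

Let $H^0(s):=\cH[\bar v(s+\cdot\,,0)](0)$. Then $H(s)=H^0(s\oplus0)$, unless some countdown of $s$ equals $1$. Both functions are $O(1/\eps)$, so Lemma \ref{smooth}(iii) gives $\cH\Phi^1_k-\cH\Phi^0_k=O(\eps)$. It therefore suffices to prove that
\begin{equation}\label{goal}
\bE\, a(\bs_k)\ge\tfrac12A:\bE H(\bs_k)-O(\eps).
\end{equation}

\noindent{\bf Step 1: expansion.}
Let $s$ be a value of $\bs_k$, $x\in K$, $\kappa\in\cK_h(x)$ and $H=H(s)$. Let $U:=HR/|HR|$, with $0/0=0$, and $\zeta:=\frac12(U-\E_\kappa U)$. Since $\E_\kappa R=0$, we have $\E_\kappa[\zeta\cdot HR]=\frac12\E_\kappa|HR|$. With $z':=\log(1+R)+\eps h\zeta$, Lemma \ref{cancel}(i) gives
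\[
n\bar v(s,0)+\chi^0(s,x)\ge\E_\kappa\big[n\varphi_s(z')+\chi(s+z',x')\big].
\]
We have $D\varphi_s(\log(1+R))=D\varphi_s(0)+HR+O(h)$, and hence
\[
n\E_\kappa\varphi_s(z')=n\E_\kappa\varphi_s(\log(1+R))+\tfrac\eps2\E_\kappa|H\Delta|+O(\eps).
\]
We also have $\chi(s+z',x')=\chi(s,x')+D\chi(s,x')\cdot R+O(\eps)$ and $\E_\kappa[D\chi(s,x)\cdot R]=0$. Together with \eqref{taylor}, this yields
\begin{equation}\label{star}
a(s)+\chi^0(s,x)-\chi^0(s\oplus0,x)\ge\E_\kappa\Big[\tfrac12H[\Delta]+\tfrac\eps2|H\Delta|+\nabla\chi+h\,\partial_\Delta\big(\tfrac16H[\Delta]+\nabla\chi\big)\Big]-O(\eps).
\end{equation}
The bracket is $O(1/\eps)$. By Lemma \ref{kernels}(i), \eqref{star} thus also holds for all $\kappa\in\cK_0(x)$.

\medskip\noindent{\bf Step 2: averaging over the dates.}
Fix a possible value $j$ of $J(\bs_k)$. For a function $F$ of the state, set $F_j:=\bE_\theta[\ind_{J(\bs_k)=j}F(\bs_k)]$. This is a function of $e$, on which $\partial_\Delta$ acts by translating $(e_i)_{i>j}$. By Lemma \ref{smooth}(iii), the terms in $\chi^0$ contribute $O(1/(\eps\ell))=O(\eps)$. Jensen's inequality then gives, for every $e$ in the support and every $\kappa\in\cK_0(x)$,
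\begin{equation}\label{star2}
a_j\ge\E_\kappa\Big[\tfrac12H_j[\Delta]+\tfrac\eps2|H_j\Delta|+\nabla\chi_j+h\,\partial_\Delta\big(\tfrac16H_j[\Delta]+\nabla\chi_j\big)\Big]-O(\eps).
\end{equation}
The last term of the bracket is $O(h\eps^{-2}|\Delta|)=O(|\Delta|)$. In particular, for some number $c_n=O(1)$,
\begin{equation}\label{drift}
\E_\kappa\nabla\chi_j\le a_j+C\,\E_\kappa|H_j\Delta|+c_n .
\end{equation}

\noindent{\bf Step 3: fluctuations of $\chi_j$.}
Let $\mu$ be stationary, and set $A:=\E_\mu[\Delta\Delta^\top]$ and $\beta_j:=\E_\mu|H_j\Delta|$. If $d=1$ and $0\in\Gamma$, assume for the moment that $A\ge\frac12\max\Gamma$. We claim that, for each fixed $\gamma>0$ and for large $n$,
\begin{equation}\label{fluct}
\delta\,\E_\mu|\nabla\chi_j|\le\gamma\eps\,(a_j+C\beta_j+c_n)+O(\eps),
\end{equation}
where $C$ does not depend on $\gamma$ or $\mu$.

Suppose first that the market is not regular. Let $\vartheta(x):=\E_\mu[\nabla\chi_j\,|\,x]$. By stationarity $\E_\mu\vartheta=0$, so \eqref{drift} implies $a_j+C\beta_j+c_n\ge0$. Using \eqref{drift} again, we get $\E_\mu\vartheta^+\le a_j+2C\beta_j+c_n$. By stationarity and $|\chi_j|\le1/\eps$,
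\[
\E_\mu(\nabla\chi_j)^2=-2\,\E_\mu[\chi_j(x)\vartheta(x)]\le\frac4\eps\,\E_\mu\vartheta^+\le\frac4\eps(a_j+2C\beta_j+c_n).
\]
Now $\delta|t|\le\gamma\eps^2t^2/4+\delta^2/(\gamma\eps^2)$ for all real $t$, and \eqref{fluct} follows from \eqref{param}.

Suppose next that the market is regular. The eigenvalues of $A$ are then bounded below. Hence $|H_j|^2\le C\,\E_\mu|H_j\Delta|^2\le C|H_j|\beta_j$, that is, $|H_j|\le C\beta_j$. We sum \eqref{drift} along the $N$ steering steps of Lemma \ref{kernels}(ii). This shows that the oscillation of $\chi_j$ over $K$ is at most $N(a_j+C\beta_j+c_n)$. Since $\delta/\eps\to0$, we again obtain \eqref{fluct}.

\medskip\noindent{\bf Step 4: conclusion.}
We apply \eqref{star2} to the conditional laws of $\mu$ given $x$, and integrate in $x$ and $e$. The term $\nabla\chi_j$ disappears, and \eqref{delta} bounds the term with $\partial_\Delta$. We get
\[
\mathcal D_j:=\bE a_j-\tfrac12A:\bE H_j\ge\big(\tfrac\eps2-\delta\big)\bE\beta_j-\delta\,\bE\,\E_\mu|\nabla\chi_j|-O(\eps).
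\]
Since $|A:H_j|\le C\beta_j$, we have $\bE a_j\le\mathcal D_j+C\,\bE\beta_j$. Hence \eqref{fluct} gives
\[
(1+\gamma\eps)\mathcal D_j\ge\big(\tfrac\eps2-\delta-C\gamma\eps\big)\bE\beta_j-O(\eps).
\]
For $\gamma=1/(4C)$ and large $n$, the coefficient of $\bE\beta_j$ is nonnegative. Summing over the at most two values of $j$, we obtain \eqref{goal} uniformly in $\mu$. It extends to limits of such matrices $A$.

It remains to complete the case $d=1$, $0\in\Gamma$. We have proved \eqref{goal} for $A=\max\Gamma$. For fixed $n$, take stationary laws with $\E_\mu\Delta^2\to0$. Integrating \eqref{star2} gives $a_j\ge-O(\eps)$ in the limit, which is \eqref{goal} for $A=0$. Since \eqref{goal} is affine in $A$, it holds on all of $\Gamma$.
\end{proof}

\subsubsection{Verification}

\begin{proposition}\label{P4}
We have $\overline V\le v_*+O(\eps)$.
\end{proposition}

\begin{proof}
Let $(Y,\tau)$ be a model. Set $y_k:=Y_{k/n}$ and $\sigma:=\sigma_v(y)/n$. This cancellation rule does not depend on the model. For $k\le nt\le k+1$, define
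\[
Z_t:=(k+1-nt)\,\Phi^0_k(Y_t-y_k)+(nt-k)\,\Phi^1_k(Y_t-y_k).
\]
Since $\Phi^1_k(y_{k+1}-y_k)=\Phi^0_{k+1}(0)$, the process $Z$ is continuous. Moreover $Z_0\le v_*$.

By It\^o's formula and Lemma \ref{local}, the drift of $Z$ before $\sigma$ is at most $O(\eps)$ when $|Y_t-y_k|\le\eps$. The complementary event has probability at most $C\exp(-\sqrt n/C)$, and the drift is always $O(n(1+\|Y\|))$. The stochastic integral has a bounded integrand. Hence $\E Z_{\sigma\wedge\tau}\le v_*+O(\eps)$.

The states $\bs_k+(Y_t-y_k)$ and $\bs_k\oplus(Y_t-y_k)$ differ from $\bs_k$ and $\bs_{k+1}$, respectively, only in their positions, and by at most $2h[Y]$. So $v\ge f$ and \eqref{pay2} give $Z_t\ge f(t,Y)-O(\eps(1+[Y]))$ for all $t$. By Lemma \ref{cancel}(ii) and \eqref{pay2}, $Z_\sigma\ge g(\sigma,Y)-O(\eps(1+[Y]))$. With \eqref{mod}, we conclude that $\E\, I(\sigma,\tau;Y)\le v_*+O(\eps)$.
\end{proof}

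\section{Applications and examples}

\begin{corollary}[American and European options]\label{amer}
Let $f$ satisfy \eqref{lip}. The seller's and the buyer's prices of the American option with payoff $f$ converge, with the bound of Theorem \ref{main}, to
\[
\sup_{(Y,\tau)}\E f(\tau,Y)\qquad\text{and}\qquad\sup_\tau\inf_Y\E f(\tau(Y),Y),
\]
respectively. In the second expression $\tau$ is a stopping time on $\Omega$. If $F$ is $\Lambda$-Lipschitz on $\Omega$, the seller's price of the European claim $F$ converges to $\sup_Y\E F(Y)$ with the same bound.
\end{corollary}

\begin{proof}
By Appendix A, the seller's price is $\sup\E f(\tau/n,\omega^n)$, over price systems and their stopping times. The buyer's price is $\max_\tau\inf\E f(\tau/n,\omega^n)$, where $\tau$ is a stopping time of the tree and the infimum is over price systems.

Set $g:=f+C_*\Lambda\sqrt{1-t}$. In every model or price system, Doob's inequality bounds the conditional expectation of the oscillation of the path after a stopping time $\sigma$ by $C\sqrt{1-\sigma}$, with time measured in $[0,1]$. For $C_*$ large, we thus have $\E\, I(\sigma,\tau)\ge\E f(\tau)$ for all stopping times, with equality if $\sigma=1$. This remains true if $g$ is paid when $\sigma=\tau$. The two American prices are therefore $V_n(f,g)$ and $-V_n(-g,-f)$, and the two stated limits are $V(f,g)$ and $-V(-g,-f)$.

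For the European claim, take $f(t,\omega):=F(\omega_{\cdot\wedge t})-C_*\Lambda\sqrt{1-t}$. The same estimate shows that $\tau=1$ is optimal.
\end{proof}

\begin{corollary}\label{growth}
Replace the right-hand side of \eqref{lip} by
\[
\Lambda\big((1+\|\exp\omega\|+\|\exp\omega'\|)\,|t-t'|^{1/2}+\|\exp\omega_{\cdot\wedge t}-\exp\omega'_{\cdot\wedge t'}\|\big).
\]
Then the conclusions for game and American options hold with an error $o(n^{-\alpha'})$, for every $\alpha'<\alpha$.
\end{corollary}

\begin{proof}
For $L\ge1$, the payoffs evaluated at $\omega\wedge\log L$ satisfy \eqref{lip} with the constant $C\Lambda L$. They differ from the original payoffs by at most $C\Lambda\|\exp\omega\|\ind_{\|\exp\omega\|>L}$. Every moment of $\|\exp\omega\|$ is bounded uniformly over models and price systems. By the dual formulas, truncation thus changes the prices, $\overline V$ and $\underline V$ by less than any negative power of $L$, uniformly in $n$. Take $L=n^{(\alpha-\alpha')/2}$.
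\end{proof}

\noindent{\bf Example 1: the binomial model}

\smallskip
For a stationary law we have $\E_\mu[\xi+x'\,|\,x]=x$, and hence
\begin{equation}\label{Aform}
\E_\mu[\Delta\Delta^\top]=\E_\mu[(\xi+x')(\xi+x')^\top-xx^\top]=\E_\mu[\xi\xi^\top+\xi x'^\top+x'\xi^\top].
\end{equation}
For $d=1$, $\Xi=\{-\nu,\nu\}$ and $K=[-c,c]$, we recover Kusuoka's interval
\[
\Gamma=[\nu(\nu-2c)^+,\ \nu(\nu+2c)].
\]
Indeed, \eqref{Aform} gives one inclusion. For the other, let $-\min(\frac12,\frac c\nu)\le a\le\frac c\nu$. Take $x=\pm a\nu$ with equal probabilities, $\xi$ with conditional mean $x/(1+a)$, and $x'=a\xi$. This law is stationary, and $\E_\mu\Delta^2=\nu^2(1+2a)$.

\medskip\noindent{\bf Example 2: complete trees}

\smallskip
If $\Xi$ has $d+1$ points, the identity $\E_\mu\xi=0$ determines the law of $\xi$, whose covariance is invertible. By \eqref{Aform}, the market is regular as soon as $K$ is small enough. For larger costs, Theorem \ref{main} still applies with $\alpha=1/5$.

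\medskip\noindent{\bf Example 3: optimality of the exponent $1/4$}

\begin{proposition}
Let $\Xi=\{-1,1\}$ and $K=[-\frac12,\frac12]$. The buyer's price of the American put $f(t,\omega)=(1-\exp\omega_t)^+$ converges to $0$, and it is at least $n^{-1/4}/C$ for large $n$.
\end{proposition}

\begin{proof}
Here $\Gamma=[0,2]$, so $Y=0$ is a model and the limit in Corollary \ref{amer} is $0$. Since the buyer may wait until maturity, it suffices to prove that $\E(1-S_n)^+\ge\sqrt h/C$ in every price system.

Let $F(x):=-\sin(2\pi x)/(2\pi)$. This function is $1$-periodic and $F'(\pm\frac12)=1$. Since $x'=x+\Delta$ modulo $1$, we have $\nabla F\ge F'(x)\Delta-\pi\Delta^2$. In the identity
\[
\xi\Delta=(\tfrac12+\xi x')+(\tfrac12-\xi x),
\]
both terms are nonnegative, hence at most $|\Delta|$. It follows that $-F'(x)\xi x'\ge\frac12-C|\Delta|$. For $\kappa\in\cK_h(x)$ we have $\E_\kappa\Delta=-h\E_\kappa[\xi x']$. So, for large $n$,
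\[
\E_\kappa\nabla F\ge\tfrac h2-C(\E_\kappa\Delta^2+h^2)\ge\tfrac h4-Cn\,\E_\kappa R^2 .
\]
Let $T$ be the first time at which $|M_k-M_0|\ge\sqrt h$, capped at $n$. We sum the last inequality up to $T$. Since $F$ is bounded and $M\ge\frac12$ before $T$,
\[
\E(M_T-M_0)^2\ge h^3\,\E T/C-Ch^2\ge h\,\mathbb P(T=n)/C-Ch^2 .
\]
The left-hand side is also at least $h\,\mathbb P(T<n)$, so it is at least $h/C$. As $|M_T-M_0|\le2\sqrt h$, Jensen's inequality gives
\[
\E(M_0-M_n)^+\ge\tfrac12\E|M_T-M_0|\ge\sqrt h/C .
\]
We conclude by using $|M_0-1|\le h$ and $\E|M_n-S_n|\le Ch$.
\end{proof}

\appendix

\section{Dual representation}

\begin{proof}[Proof of Lemma \ref{dual}]
Given a strategy and a price system, the conditional expectation of $P_{k+1}(M_{k+1})$ at time $k$ is $P_{k+1}(M_k)\le P_k(M_k)$. By optional stopping, any hedging capital dominates the stated supremum.

Conversely, at each node of the tree with $k\le\sigma$, we define a function $U_k$ on $\cB_k$ by backward induction. If $k=\sigma$, we set $U_k:=g(k/n,\omega^n)$. If $k<\sigma$, we set $U_k:=f(k/n,\omega^n)\vee\hat U_k$, where
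\[
\hat U_k(z):=\sup\Big\{\sum_it_iU_{k+1}^{(i)}(z_i):\ z=\sum_it_iz_i\Big\}.
\]
The supremum is over finite convex combinations. Each $z_i$ belongs to the bid--ask set of a successor node, and $U^{(i)}_{k+1}$ is the function attached to that node. The function $\hat U_k$ is concave and bounded on its domain. The interior of this domain contains $\cB_k$, because $z(1+h\xi)$ lies in the bid--ask set of the successor $\xi$ whenever $z\in\cB_k$.

Suppose that $P_k\ge U_k$ on $\cB_k$. We separate the hypograph of $\hat U_k$ from the epigraph of the restriction of $P_k$ to $\cB_k$. Since $\cB_k$ is interior to the domain, the separating hyperplane is the graph of an affine function $P_{k+1}$. It satisfies $P_{k+1}\le P_k$ on $\cB_k$, and $P_{k+1}\ge U_{k+1}$ at every successor. So the capital $\sup_{\cB_0}U_0$ is sufficient.

Finally, nearly optimal convex combinations define a price system. Let $\tau$ be the first $k<\sigma$ with $U_k(M_k)=f(k/n,\omega^n)$, and $\tau=n$ if there is none. The expected payment is then arbitrarily close to $\sup_{\cB_0}U_0$.
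\end{proof}

The proof does not use \eqref{lip}. Taking $U_k=\hat U_k$ for $k<\sigma$, it also shows that the price of a single payment at a stopping time is the supremum of its expectations over all price systems.

\section{Technical results on the fast variable}

\begin{lemma}\label{kernels}
Let $\iota,\iota'\in\{0,h\}$.
\begin{enumerate}
\item[(i)] Every $\kappa\in\cK_\iota(x)$ is within $Ch$, in total variation, of an element of $\cK_{\iota'}(x)$.
\item[(ii)] There is an integer $N$, depending only on $\Xi$ and $K$, such that any two points of $K$ are joined by a sequence $x_0,\dots,x_N$ in $K$ with the following property: for each $i<N$, some law in $\cK_\iota(x_i)$ has $x'=x_{i+1}$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x'$ is deterministic, then $\E[\Delta+\iota\xi x']=(1+\iota x')\E\xi+x'-x$. By choosing the law of $\xi$, the first term can be made equal to any vector of norm at most $r_0$, for some constant $r_0>0$. For (ii), divide the segment between the two points into $N$ pieces of length at most $r_0$. For (i), the vector $z:=\E_\kappa[\Delta+\iota'\xi x']$ has norm at most $Ch$. If $z\neq0$, mix $\kappa$, with the weight $|z|/(|z|+r_0)$, with a law for which $x'=x$ and $\E[\Delta+\iota'\xi x']=-r_0z/|z|$.
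\end{proof}

\begin{lemma}\label{basic}
For each symmetric $H$, there is a function $\chi^*:K\to[0,C|H|]$ such that $\E_\kappa[\frac12H[\Delta]+\nabla\chi^*]\le G_0(H)$ for all $x\in K$ and $\kappa\in\cK_0(x)$.
\end{lemma}

\begin{proof}
Define
\[
\chi^*(x):=\sup\E\sum_{k<T}\big(\tfrac12H[\Delta_k]-G_0(H)\big).
\]
The supremum is over all processes $(\xi_k,x_k)$ starting from $x_0=x$ whose conditional transition laws lie in $\cK_0(x_k)$, and over all bounded stopping times $T$. Taking $T=0$ gives $\chi^*\ge0$.

After $T$, append $N$ steering steps which return to $x$. The path now starts and ends at $x$. Hence the normalized expected occupation measure of $(x_k,\xi_{k+1},x_{k+1})_{k<T+N}$ is a stationary law. By the definition of $\Gamma$, the sum up to $T+N$ has a nonpositive expectation. Its last $N$ terms are bounded by $C|H|$, so $\chi^*\le C|H|$. The stated inequality follows by making one step with the law $\kappa$ and continuing in a nearly optimal way.
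\end{proof}

\begin{proof}[Proof of Lemma \ref{corr}]
Let $\eta:=\eps/C_2$, where $C_2\ge2$ is chosen below. We take $C_1\ge C_2$, so that $\delta\le\eta$. For $t\in(0,1/B]$, let $\chi^*$ be given by Lemma \ref{basic} for the matrix $H+tH^2$. Its values lie in $[0,B']$, where $B':=CB$. We set
\[
\chi_H:=\chi^*-\frac{\eta}{2B'}(\chi^*)^2,\qquad a:=\frac{\eta\chi^*(x)}{B'}\in[0,\eta].
\]
Then $0\le\chi_H\le B'$, $|\nabla\chi_H|\le|\nabla\chi^*|$ and $\nabla\chi_H=(1-a)\nabla\chi^*-\frac\eta{2B'}(\nabla\chi^*)^2$. Therefore
\[
\nabla\chi_H+\delta|\nabla\chi_H|\le(1-a)\nabla\chi^*+\frac{\delta^2B'}{2\eta}.
\]
By Lemma \ref{basic}, the left-hand side of \eqref{corrineq} is at most
\[
(1-a)G_0(H+tH^2)+\E_\kappa\Big[\frac a2H[\Delta]+\delta|H\Delta|-\frac{(1-a)t}2|H\Delta|^2\Big]+\frac{\delta^2B'}{2\eta}.
\]
We have $|H[\Delta]|\le C|H\Delta|$, $|H:A|\le C|HA^{1/2}|$ and $H^2:A=|HA^{1/2}|^2$. By Young's inequality, the last display is at most
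\[
\max_{A\in\Gamma}\Big(\frac12H:A+t\,H^2:A+\frac{C_3\eta^2}t\Big)+\frac{\delta^2B'}{2\eta},
\]
where $C_3$ does not depend on $C_2$. This bound does not depend on $x$ or $\kappa$.

The expression in parentheses is affine in $A$ and convex in $t$, and $\Gamma$ is compact and convex. By the minimax theorem, we may exchange $\inf_t$ and $\max_A$. For a given $A$, the choice $1/t=B+|HA^{1/2}|/(\sqrt{C_3}\,\eta)$ bounds the expression by
\[
\tfrac12H:A+2\sqrt{C_3}\,\eta\,|HA^{1/2}|+C_3\eta^2B .
\]
Taking $C_2\ge2\sqrt{C_3}$ and a nearly optimal $t$, we obtain \eqref{corrineq}.

Consider now the regular case. Suppose that all the matrices in $\Gamma$ are invertible, or that $d=1$ and $H\ge0$. Then $G_\eps(H)\ge G_0(H)+\eps|H|/C$. We take for $\chi_H$ the function of Lemma \ref{basic}. The two terms with $\delta$ are at most $C\delta|H|$, and they are absorbed if $C_1$ is large. In the remaining case, $d=1$, $0\in\Gamma$ and $H<0$. We take $\chi_H=0$, and we use $\frac12H\Delta^2+\delta|H\Delta|\le\frac12\delta^2B$ and $G_\eps(H)\ge0$.

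Finally, rounding $H$ to a finite $B\eps^2$-net changes both sides of \eqref{corrineq} by at most $CB\eps^2$. This gives a Borel choice with finitely many values.
\end{proof}

\end{document}
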